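# Matrices over Bimonoidal and $E_n$-Monoidal Categories: Construction without Tightness, and Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** One of the main theorems in the monograph of Johnson and Yau says that matrices over a symmetric bimonoidal category form a symmetric monoidal bicategory, provided that distributivity is invertible. We strengthen it in two directions.

First, we remove the invertibility hypothesis and treat every level of commutativity. Matrices over any Laplaza $E_n$-monoidal category form a Laplaza $E_{n-1}$-monoidal lax double category.

Second, we prove the converse. Every monoidal structure with nonzero unit on a matrix bicategory is the Kronecker structure of a unique braiding of the coefficients. No compatibility with direct sums is assumed. The structure admits a braiding exactly when the coefficients are symmetric, and then its braiding and syllepsis are essentially unique.

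Along the way, we remove the flatness hypothesis from the symmetric and braided forms of Baez's Conjecture.

*Reference Convention.* Numbers beginning with I, II, or III refer to [JY]. Questions A.$x$.$y$ are those of its Appendix III.A. Coefficient categories are small.

## 1. Introduction

### Bimonoidal Categories and Matrices

A bimonoidal category $\mathsf C$ has a sum, a product, and distributivity morphisms such as
$$A\otimes(B\oplus B')\longrightarrow (A\otimes B)\oplus(A\otimes B').$$
It is *tight* if these are invertible. In that case there is a bicategory $\mathsf{Mat}^{\mathsf C}$ whose objects are the nonnegative integers and whose 1-cells are matrices of objects of $\mathsf C$ (Theorem I.8.4.12).

Yau proves that the Kronecker product makes $\mathsf{Mat}^{\mathsf C}$ monoidal if $\mathsf C$ is braided (Theorem II.8.4.7), and symmetric monoidal if $\mathsf C$ is symmetric (Theorem I.8.15.4). Three matters are left open.

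- The construction does not apply without tightness.
- The $E_n$ cases, between braided and symmetric, are conjectured in Question A.2.7.
- No converse is proved. Section II.8.4 suggests that $\mathsf{Mat}^{\mathsf C}$ need not be braided when $\mathsf C$ is only braided.

### Main Results

A *Laplaza $E_n$-monoidal category* has a sum and $n$ interchanging products (Definition 2.4). Its distributivity morphisms need not be monomorphisms, and its multiplicative units may be different.

**Theorem 1.1 (Matrix Construction).** *Suppose $\mathsf C$ is a Laplaza $E_n$-monoidal category with $n\ge1$.*

1. *Matrices over $\mathsf C$, composed using $\oplus$ and $\otimes_n$, form a lax double category $\mathbb M^{\mathsf C}$. It is a pseudo double category if and only if the distributivity morphisms of $\otimes_n$ are invertible. Its horizontal bicategory is then $\mathsf{Mat}^{\mathsf C}$.*
2. *The block sum and the Kronecker products for $\otimes_1,\dots,\otimes_{n-1}$ make $\mathbb M^{\mathsf C}$ a tight Laplaza $E_{n-1}$-monoidal object in the 2-category of lax double categories and oplax functors.*
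3. *For any braided, respectively symmetric, bimonoidal category $\mathsf C$, the object $\mathbb M^{\mathsf C}$ is tight bimonoidal, respectively tight symmetric bimonoidal.*

The notions of a $k$-fold monoidal bicategory and a bimonoidal bicategory are left undefined in [JY]. Reading them double categorically, Theorem 1.1 proves the conjecture in Question A.2.7 and supplies the structures on matrices requested in Questions A.1.2 and A.1.5.

Call two monoidal structures on a bicategory *equivalent* if they are related by a monoidal biequivalence whose underlying pseudofunctor is equivalent to the identity. A *bimonoidal braiding* on $\mathsf C$ is a braiding of $\otimes$ that makes $\mathsf C$ a braided bimonoidal category.

**Theorem 1.2 (Classification).** *Suppose $\mathsf C$ is a tight bimonoidal category with $\mathbb 1\not\cong0$. Suppose $\boxtimes$ is any monoidal bicategory structure on $\mathsf{Mat}^{\mathsf C}$ whose unit is not the object $0$.*

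1. *There is a unique bimonoidal braiding $\xi$ on $\mathsf C$ such that $\boxtimes$ is equivalent to the Kronecker structure of $(\mathsf C,\xi)$.*
2. *The structure $\boxtimes$ admits a braiding if and only if $\xi$ is a symmetry.*
3. *In that case the braiding is unique up to an invertible modification compatible with the hexagonators. It has exactly one syllepsis, and this syllepsis is symmetric.*

We do not assume that $\boxtimes$ is closed, that it preserves direct sums, or that $m\boxtimes n=mn$. The condition on the unit is necessary, because block sum is a symmetric monoidal structure with unit $0$ for every tight $\mathsf C$.

The other main theorem of Part I.2 is Baez's Conjecture. It is proved there for *flat* categories, in which iterated sums and products of a distributivity morphism with identities are monomorphisms (Theorems I.7.8.1 and II.7.3.4). We remove this hypothesis.

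**Theorem 1.3 (Baez's Conjecture).** *The finite ordinal category $\Sigma$ is bi-initial among all small symmetric bimonoidal categories and robust functors. The same holds for braided bimonoidal and for Laplaza $E_n$-monoidal categories.*

### Related Literature

*Coherence.* Reduction to polynomials is due to Laplaza [Lap72], and Kelly [Kel74] treats noninvertible distributivity through normal forms. Section 3 adapts their method to several products. It uses the oplax version of the multilinear functors of Elmendorf and Mandell [EM06]. For tight nonsymmetric categories, Baez's Conjecture is proved in [CDH20, Elg21].

*Matrices.* Obtaining monoidal bicategories from double categories is the method of [Shu10, HS19]. Osorno [Oso12] studies the block sum. Our lax double categories follow the unbiased lax structures of [Lei04]. The passage from $n$ to $n-1$ products parallels Forcey's theorem on enrichment [For04].

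*Classification.* Uniqueness theorems for closed monoidal structures go back to [FLK80]. Lurie [Lur17, Sections 4.8.5 and 7.1.2] relates $E_{k+1}$-algebras to $E_k$-monoidal module categories whose products preserve colimits. Theorem 1.2 follows that pattern, but preservation of sums is part of its conclusion.

### Reading Guide

Section 2 contains the definitions, and Section 3 proves a coherence theorem with no monomorphism assumption. Sections 4, 5, and 6 prove Theorems 1.3, 1.1, and 1.2, respectively. A reader familiar with $\mathsf{Mat}^{\mathsf C}$ can start with Section 6.

## 2. Laplaza $E_n$-Monoidal Categories

Fix a symmetric monoidal category $(\mathsf C,\oplus,0)$. A sum over a finite set is formed in any chosen order and bracketing. The empty sum is $0$, and a one-term sum is its term.

A *regrouping* is a coherence isomorphism of $\oplus$ between iterated sums. By symmetric coherence, it is determined by its bijection of summands.

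**Definition 2.1.** An *additive structure* on a functor $F:\mathsf C^r\to\mathsf C$ consists, for each variable, of natural morphisms
$$F(\dots,A\oplus A',\dots)\to F(\dots,A,\dots)\oplus F(\dots,A',\dots),\qquad F(\dots,0,\dots)\xrightarrow{\cong}0.$$
They must make $F$ oplax symmetric monoidal in that variable. They must also be monoidal natural transformations in every other variable.

A transformation between additive functors is *additive* if it is monoidal in each variable. ◇

**Lemma 2.2.** *For an additive functor $F$, expanding the variables one at a time gives a natural morphism*
$$\delta_F:F\Big(\bigoplus_{x_1\in X_1}A^1_{x_1},\dots,\bigoplus_{x_r\in X_r}A^r_{x_r}\Big)\longrightarrow\bigoplus_{x_1,\dots,x_r}F(A^1_{x_1},\dots,A^r_{x_r})$$
*that is independent of the order. These* expansions *have the following properties.*

- **(E1)** *They commute with reindexing. Expanding iterated sums in two stages agrees, up to regrouping, with expanding them at once.*
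- **(E2)** *A composite $F(G_1,\dots,G_r)$ of additive functors in disjoint variables is additive, with expansion $\delta_F\circ F(\delta_{G_1},\dots,\delta_{G_r})$.*
- **(E3)** *They commute with additive transformations.*
- **(E4)** *If every $X_j$ has at most one element, then $\delta_F$ is invertible.*

*Proof.* Let $\delta_j$ be the iterated oplax constraint in variable $j$. It satisfies (E1) by Epstein's Coherence Theorem I.1.3.12 in $\mathsf C^{\mathrm{op}}$, together with the unity axioms for empty sums.

For $k\ne j$, the morphism $\delta_j$ is a composite of transformations that are monoidal in variable $k$. Hence it commutes with $\delta_k$. This proves independence of the order, and it reduces (E1) and (E3) to one variable.

For (E2), use the composite oplax structure in each variable and expand in any order. Naturality moves the expansions of the $G_j$ before those of $F$, and (E1) merges the latter into $\delta_F$. The result is the stated formula. Its independence of the order is the required compatibility between variables.

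For (E4), if some $X_j$ is empty, expand that variable first. Then $\delta_F$ is the zero constraint. If none is empty, $\delta_F$ is the identity. ∎

We write $\bigotimes^i$ for an iterated $\otimes_i$-product, with empty product $\mathbb 1_i$. The next definition is that of Aguiar and Mahajan [AM10], in unbiased form.

**Definition 2.3.** An *$n$-monoidal structure* consists of monoidal structures $(\otimes_i,\mathbb 1_i)$ for $1\le i\le n$ and natural *exchanges*
$$\eta^{i,j}_{p,q}:\ {\bigotimes_{a\le p}}^{i}\ {\bigotimes_{b\le q}}^{j}A_{ab}\longrightarrow{\bigotimes_{b\le q}}^{j}\ {\bigotimes_{a\le p}}^{i}A_{ab}$$
for $i<j$ and $p,q\ge0$. They satisfy three axioms.

- **(A1)** The exchange is the identity if $p=1$ or $q=1$.
- **(A2)** Divide the rows, or the columns, into consecutive and possibly empty blocks. The resulting two-stage exchange equals $\eta^{i,j}_{p,q}$, up to associativity and unit isomorphisms.
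- **(A3)** For $i<j<k$ and each three-dimensional array, the two composites of three exchanges from $\bigotimes^i\bigotimes^j\bigotimes^k$ to $\bigotimes^k\bigotimes^j\bigotimes^i$ agree. ◇

By (A2), all exchanges are composites of those with $p,q\in\{0,2\}$.

**Definition 2.4.** A *Laplaza $E_n$-monoidal category* is a symmetric monoidal category $(\mathsf C,\oplus,0)$ with an $n$-monoidal structure and an additive structure on each $\otimes_i$. The associativity isomorphisms, unit isomorphisms, and exchanges must be additive.

It is *tight* if all expansions are invertible. For $n=0$, it is just a symmetric monoidal category. ◇

**Explanation 2.5.** For $n=1$, these conditions are the 22 bimonoidal axioms of Definition I.2.1.2.

- Eight say that $\otimes$ is oplax symmetric monoidal in each variable.
- Four relate the two variables.
- Ten say that associativity and the two unit isomorphisms are additive.

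A braided or symmetric bimonoidal category has, in addition, an additive braiding; see Theorem II.2.2.1 for the braided case. It is Laplaza $E_2$-monoidal with $\otimes_1=\otimes_2$, the exchange being the braiding of the two middle factors.

Throughout, we drop the requirement in [JY] that distributivity morphisms be monomorphisms. The definitions then make sense in any 2-category with finite products, which is their meaning in Theorem 1.1. ◇

**Example 2.6.** The opposite of any $E_n$-monoidal category in Definition II.10.7.2 is Laplaza $E_n$-monoidal, after reversing the order of the products.

For other examples, take a symmetric monoidal category with finite products in which $A\otimes *\cong *$, and put $\oplus=\times$. Every functor is canonically oplax for products, and every transformation is monoidal, so the axioms hold.

Finite pointed sets with the smash product give an example that is not tight. For one that is not flat, take finite modules over the pointed monoid $M=\{0,1,t\}$ with $t^2=0$. For $k=M/tM$, the morphism $k\wedge_M(M\times M)\to k\times k$ identifies $(1,t)$ with $(1,0)$. ◇

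## 3. Coherence for Expanded Codomains

**Motivation 3.1.** The coherence proofs in [JY] compare two morphisms after expanding their codomain to a polynomial. Flatness allows that expansion to be cancelled. If the codomain is already a polynomial, no cancellation is needed. We will define our structures so that all their axioms have such codomains. ◇

Suppose $\mathsf C$ is Laplaza $E_n$-monoidal, or braided or symmetric bimonoidal. Fix a set of variables and assign an object of $\mathsf C$ to each.

**Definition 3.2.** An *expression* is built from variables using finite sums and finite $\otimes_i$-products. It is *expanded* if every sum inside a product has at most one term.

An expression $t$ has a finite set $M(t)$ indexing its monomials $t[m]$. This set is a singleton for a variable, a disjoint union for a sum, and a Cartesian product for a product. Define
$$\nu_t:t\longrightarrow\bigoplus_{m\in M(t)}t[m]$$
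recursively. For a variable it is the identity. For a sum, apply $\nu$ to the terms and regroup. For a product, apply $\nu$ to the factors and expand. ◇

If $t$ is expanded, then $\nu_t$ is invertible by (E4).

**Definition 3.3.** A *formal morphism* is a composite of morphisms of the following kinds, each applied to a subexpression:

- (a) a regrouping;
- (b) an expansion of a product, or the inverse of an expansion covered by (E4);
- (c) a multiplicative structure morphism, or the inverse of an associativity, unit, or braiding isomorphism.

The *distortion* of a formal morphism $f:t\to t'$ consists of a bijection $\bar f:M(t)\to M(t')$ and morphisms $t[m]\to t'[\bar f m]$.

For each of the three kinds, $\bar f$ is the canonical bijection between the iterated unions and products. For (a) and (b), the morphisms on monomials are identities. For (c), apply the same structure morphism in each monomial passing through the subexpression, and the identity in the others. Distortions of composites are composites of distortions.

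Write $f_\sharp$ for the induced morphism between the sums of monomials. ◇

**Theorem 3.4.** *Every formal morphism $f:t\to t'$ satisfies*
$$\nu_{t'}\circ f=f_\sharp\circ\nu_t.$$
*Consequently, parallel formal morphisms with the same distortion are equal whenever their codomain is expanded. If $\mathsf C$ is flat, the condition on the codomain can be omitted.*

*Proof.* The equation is preserved by composition and inversion. We first check it when one of (a), (b), or (c) is applied to the whole expression.

Case (a) follows from naturality and symmetric coherence for $\oplus$. Case (b) follows from naturality and (E1).

In case (c), the morphism is a component
$$\theta:w(t_1,\dots,t_r)\longrightarrow w'(t_1,\dots,t_r),$$
where $w$ and $w'$ are multiplicative words using each argument once. By (E2), the two morphisms $\nu$ are
$$\delta_w\circ w(\nu_{t_1},\dots,\nu_{t_r})\quad\text{and}\quad\delta_{w'}\circ w'(\nu_{t_1},\dots,\nu_{t_r}).$$
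The equation follows from naturality of $\theta$ and (E3).

Now place a morphism satisfying the equation inside a sum or a product. The morphism $f_\sharp$ is a sum of morphisms followed by a reindexing. Regroupings and expansions commute with both, so the equation persists. Induction on the depth of the subexpression proves the first assertion.

Finally, $\nu_{t'}$ is invertible if $t'$ is expanded, and it is a monomorphism if $\mathsf C$ is flat. ∎

## 4. Baez's Conjecture without Flatness

Regard the objects of $\Sigma$ as the sets $\{1,\dots,m\}$. Its sum and product represent disjoint union and Cartesian product, and its structure morphisms represent the canonical bijections. It is Laplaza $E_n$-monoidal with all products equal.

**Definition 4.1.** A *bimonoidal functor* $G$ is lax symmetric monoidal for $\oplus$, with iterated constraint $G_\oplus$. It is also lax monoidal for each $\otimes_i$, with constraints $G^2_i$ and $G^0_i$ that commute with the exchanges, or with the braiding in the braided and symmetric cases. Finally,
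$$G(\delta)\circ G_i^2\circ(G_\oplus\otimes_iG_\oplus)=G_\oplus\circ\Big(\bigoplus_{x,y}G_i^2\Big)\circ\delta\tag{4.2}$$
as morphisms
$$\Big(\bigoplus_xGA_x\Big)\otimes_i\Big(\bigoplus_yGB_y\Big)\longrightarrow G\Big(\bigoplus_{x,y}A_x\otimes_iB_y\Big).$$

The functor is *robust* if $G_\oplus$ and $G_n^0$ are invertible. A *bimonoidal transformation* is monoidal for the sum and for every product. ◇

By (E1) and induction, it suffices to impose (4.2) when one sum has one term and the other has zero or two. These are the axioms used in [JY]. In the presence of a braiding, the axioms for one variable imply those for the other.

**Proposition 4.3.** *For each $\mathsf C$ as in Section 3, the category of bimonoidal functors $\Sigma\to\mathsf C$ has a robust initial object $F$. The unique transformation $F\to G$ is invertible if and only if $G$ is robust.*

*Proof.* Put $U=\mathbb 1_n$. It is a $\otimes_n$-monoid. For $i<n$, it is a $\otimes_i$-monoid through $\eta^{i,n}_{2,0}$ and $\eta^{i,n}_{0,0}$. Denote the multiplications by $\mu_i$. These structures commute with the exchanges by (A2) and (A3). In the braided and symmetric cases, $U$ is commutative.

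Define
$$F(X)=\bigoplus_{x\in X}U.$$
Let $F_\oplus$ be regrouping, let $F_i^2=(\bigoplus\mu_i)\circ\delta$, and let $F_i^0$ be the unit of the monoid $U$.

Each axiom for $F$ compares formal morphisms with an expanded codomain $F(X)$. Both induce the same canonical bijection of index sets. They agree on monomials by the monoid identities just listed. By Theorem 3.4, $F$ is a bimonoidal functor, and it is robust by construction.

A bimonoidal transformation $\theta:F\to G$ must satisfy
$$\theta_1=G_n^0,\qquad\theta_X=G_\oplus\circ\bigoplus_{x\in X}\theta_1.$$
Conversely, these formulas define a natural transformation that is monoidal for $\oplus$, by coherence for symmetric monoidal functors.

The morphism $\theta_1:U\to G(1)$ is a morphism of $\otimes_i$-monoids. For $i=n$, this follows from the unity axioms of $G$. For $i<n$, it is compatibility with $\eta^{i,n}_{2,0}$ and $\eta^{i,n}_{0,0}$. Thus $\theta$ preserves the unit constraints, and (4.2) gives
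$$\begin{aligned}G_i^2(\theta_X\otimes_i\theta_Y)&=G_\oplus\circ\bigoplus_{x,y}G_i^2(\theta_1\otimes_i\theta_1)\circ\delta\\&=G_\oplus\circ\bigoplus_{x,y}\theta_1\mu_i\circ\delta=\theta_{X\times Y}F_i^2.\end{aligned}$$
So $\theta$ is bimonoidal. It is invertible if $G$ is robust, and a functor isomorphic to $F$ is robust. ∎

*Proof of Theorem 1.3.* By Proposition 4.3, the category of robust functors $\Sigma\to\mathsf C$ is nonempty and all its objects are initial. It is therefore equivalent to the terminal category. ∎

## 5. The Matrix Construction without Tightness

**Motivation 5.1.** Without tightness, distributivity gives no morphism between the matrix products $(AB)C$ and $A(BC)$. It does map both to the matrix with entries $\bigoplus_{y,z}A_{xy}B_{yz}C_{zw}$. We therefore keep composites of every length as part of the structure. ◇

**Definition 5.2.** A *lax double category* consists of the following data.

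- Categories and functors $s,t:\mathsf D_1\to\mathsf D_0$. A morphism of $\mathsf D_1$ is *globular* if $s$ and $t$ send it to identities.
- For $p\ge0$, a composition functor $[A_1,\dots,A_p]$ on the $p$-fold fiber product of $\mathsf D_1$ over $\mathsf D_0$, preserving the outer source and target. It is the identity for $p=1$, and its domain is $\mathsf D_0$ for $p=0$.
- Natural globular morphisms
$$\gamma:\big[[A_{11},\dots,A_{1p_1}],\dots,[A_{q1},\dots,A_{qp_q}]\big]\longrightarrow[A_{11},\dots,A_{qp_q}].$$

The morphism $\gamma$ must be the identity if $q=1$ or every $p_a=1$. The two ways of flattening a threefold nested composite must agree. If every $\gamma$ is invertible, this is a *pseudo double category*.

An *oplax functor* $F$ is a pair of functors commuting with $s$ and $t$, together with natural globular morphisms
$$\phi:F[A_1,\dots,A_p]\longrightarrow[FA_1,\dots,FA_p].$$
These must be identities for $p=1$ and satisfy $\gamma\circ[\phi,\dots,\phi]\circ\phi=\phi\circ F\gamma$.

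A *transformation* $\theta$ is a pair of natural transformations commuting with $s$ and $t$ and satisfying $[\theta,\dots,\theta]\circ\phi=\phi\circ\theta$. These notions form a 2-category with finite products. ◇

**Definition 5.3.** Suppose $\mathsf C$ is Laplaza $E_n$-monoidal. Define the data of $\mathbb M^{\mathsf C}$ as follows.

*Matrices.* Take $\mathsf D_0=\Sigma$. An object of $\mathsf D_1$ from $X$ to $Y$ is a matrix $(A_{yx})$ of objects of $\mathsf C$. A morphism over bijections $f$ and $g$ is a family $A_{yx}\to A'_{gy,fx}$.

*Composition.* For matrices $A_a:X_a\to X_{a-1}$, put
$$[A_1,\dots,A_p]_{yx}=\bigoplus_{y=x_0,x_1,\dots,x_p=x}\ {\bigotimes_{a\le p}}^{n}(A_a)_{x_{a-1}x_a}.$$
The sum is over paths of length $p$. For $p=0$, it gives the identity matrix. The morphism $\gamma$ expands, regroups by concatenating paths, and reassociates each product.

*Kronecker products.* For $i<n$, let $\boxtimes_i$ be Cartesian product on $\mathsf D_0$, and put
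$$(A\boxtimes_iB)_{(y,y'),(x,x')}=A_{yx}\otimes_iB_{y'x'}.$$
Its constraint
$$[A_1,\dots,A_p]\boxtimes_i[B_1,\dots,B_p]\longrightarrow[A_1\boxtimes_iB_1,\dots,A_p\boxtimes_iB_p]$$
expands, identifies pairs of paths with paths in the products, and applies $\eta^{i,n}_{2,p}$ to each term. Its unit is the functor from the terminal lax double category selecting the $1\times1$ matrix $(\mathbb 1_i)$, with constraints $\eta^{i,n}_{0,p}$.

The associativity, unit, and exchange transformations lie over the canonical bijections of Cartesian products. Their entries are the corresponding structure morphisms of $\mathsf C$.

*Block sum.* Let $\boxplus$ be disjoint union on $\mathsf D_0$ and block diagonal sum on matrices. Its unit is the empty matrix. Regard each entry of $A\boxplus B$ as a sum with at most one term.

Corresponding entries of
$$[A_1,\dots,A_p]\boxplus[B_1,\dots,B_p]\quad\text{and}\quad[A_1\boxplus B_1,\dots,A_p\boxplus B_p]$$
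are expanded and have the same monomials. These come from paths that stay in one block. Define the constraint of $\boxplus$ by $\nu$, followed by regrouping and $\nu^{-1}$.

The same prescription, over the canonical bijections, defines the associativity, unit, and symmetry transformations of $\boxplus$. It also defines the distributivity and zero transformations of each $\boxtimes_i$ over $\boxplus$. All of these are invertible. ◇

*Proof of Theorem 1.1.* Every structure morphism in Definition 5.3 has formal morphisms as entries. It is natural in the matrix entries, and it commutes with relabeling by (E1). The axioms hold on $\mathsf D_0$ because $\Sigma$ is symmetric bimonoidal.

To check an axiom on $\mathsf D_1$, treat the entries of its input matrices as distinct variables and fix one output entry. We verify the hypotheses of Theorem 3.4.

*The codomain is expanded.* It is an entry of a matrix $[G_1,\dots,G_p]$, where each $G_a$ is built from input matrices using only block sums, Kronecker products, and their units. Such an entry is a sum over paths. Every sum inside one of its terms has at most one summand.

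*The bijections agree.* In each of these axioms, the variables occurring in a monomial determine its path and its choices of blocks. Formal morphisms preserve the variables in a monomial. Hence the two sides induce the same bijection.

*The morphisms on monomials agree.* For the axioms not involving $\boxplus$, the required equations are the following.

| Axiom | Equation on each monomial |
|---|---|
| Associativity of $\gamma$ | Mac Lane coherence for $\otimes_n$ |
| $\boxtimes_i$ and its unit are oplax functors | (A2) for the columns of $\eta^{i,n}$ |
| Associativity and unit maps are transformations | (A2) for the rows of $\eta^{i,n}$ |
| Exchanges are transformations | (A3) for $i<j<n$ |
| The $(n-1)$-monoidal axioms | The same axioms in $\mathsf C$ |

The structure morphisms introduced with $\boxplus$ are identities on monomials. In each remaining axiom, deleting these identities leaves the same composite on both sides.

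Theorem 3.4 now proves all the axioms. This gives (2) and the first assertion of (1).

If distributivity for $\otimes_n$ is invertible, then so is $\gamma$. Conversely, the instance of $\gamma$ with domain
$$\Big[(A),\ \Big[(B\ \ B'),\binom{\mathbb 1_n}{\mathbb 1_n}\Big]\Big]$$
is left distributivity, up to associativity and unit isomorphisms. Its mirror image is right distributivity.

In the tight case, the horizontal bicategory has the usual matrix product, associator $\gamma^{-1}\gamma$, and unitors $\gamma$. These are the formal isomorphisms used in Theorem I.8.4.12, by Theorem 3.4. This finishes (1).

The braided case of (3) is (2) with $n=2$. If $\mathsf C$ is symmetric, add the transformation $A\boxtimes B\to B\boxtimes A$ with entries $\xi^\otimes$, over the transposition of factors. The same verification applies, and the new equations on monomials hold by symmetric coherence for $\otimes$. ∎

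**Explanation 5.4.** Shulman [Shu10] proves that the horizontal bicategory of a (symmetric) monoidal pseudo double category is a (symmetric) monoidal bicategory whenever $(s,t)$ is a fibration. Here $(s,t)$ is a fibration because rows and columns can be relabeled. If $\mathsf C$ is tight and braided or symmetric, all the constraints $\gamma$ and $\phi$ are invertible. Thus Theorem 1.1 recovers Theorems II.8.4.7 and I.8.15.4. ◇

## 6. Classification of Monoidal Structures

In this section, $\mathsf C$ is tight, $\mathbb 1\not\cong0$, and $\mathsf M=\mathsf{Mat}^{\mathsf C}$. Transformations of pseudofunctors are strong.

For a bicategory $\mathsf B$, let $h\mathsf B$ be the category of its objects and isomorphism classes of 1-cells. Then $h\mathsf M$ is the category of matrices over the rig of isomorphism classes in $\mathsf C$. It has finite biproducts. Denote the standard columns and rows by $\iota_a:1\to m$ and $p_a:m\to1$.

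We use two standard facts about a monoidal bicategory $\mathsf B$ [GPS95, Gur13].

- It is monoidally biequivalent to a Gray monoid. The endomorphisms of its unit form a braided monoidal category, with braiding obtained by interchanging $A\boxtimes1$ and $1\boxtimes B$.
- Left multiplication $X\mapsto X\boxtimes-$ is a monoidal pseudofunctor to the bicategory of pseudofunctors $\mathsf B\to\mathsf B$, which is monoidal under composition.

We choose the direction of the crossing so that the Kronecker structure of $(\mathsf C,\xi)$ induces $\xi$ on $\mathsf M(1,1)=\mathsf C$.

### Automatic Linearity

**Lemma 6.1.** *Every monoidal structure on $h\mathsf M$ with nonzero unit has unit $1$. Its product preserves finite sums of morphisms in each variable.*

*Proof.* Endomorphisms of the unit commute. For $m\ge2$, the matrix units satisfy $E_{11}E_{12}=E_{12}\ne0=E_{12}E_{11}$. So the unit is $1$.

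Suppress the associativity and unit isomorphisms. For $y:1\to Y$, functoriality gives
$$(m\boxtimes y)\circ\iota_a=(\iota_a\boxtimes Y)\circ y.$$
The right side preserves finite sums in $y$, and the $\iota_a$ are jointly epic. Therefore $y\mapsto m\boxtimes y$ preserves finite sums. The same holds for $y\boxtimes m$ and, dually, for morphisms $Y\to1$.

Define
$$\mathrm{coev}=\sum_a\iota_a\boxtimes\iota_a:1\to m\boxtimes m,\qquad\mathrm{ev}=\sum_bp_b\boxtimes p_b:m\boxtimes m\to1.$$
The preceding paragraph lets us take the sums outside:
$$(\mathrm{ev}\boxtimes m)(m\boxtimes\mathrm{coev})=\sum_{a,b}p_b\boxtimes(p_b\iota_a)\boxtimes\iota_a=\sum_{a,b}\iota_a(p_b\iota_a)p_b=1_m.$$
The other triangle identity is proved in the same way. So $m$ is its own dual.

Consequently, $m\boxtimes-$ and $-\boxtimes m$ have adjoints on both sides. They preserve finite biproducts, and hence finite sums of morphisms. ∎

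Call a pseudofunctor $F:\mathsf M^r\to\mathsf M$ *linear* if $hF$ preserves finite sums in each variable.

Every biproduct diagram in $h\mathsf M$ is both a product and a coproduct in the bicategory $\mathsf M$. For the standard diagrams, this says that a matrix is the list of its blocks of rows or columns. Any other diagram differs from a standard one by an isomorphism in $h\mathsf M$, that is, by an equivalence in $\mathsf M$.

In particular, for linear $F$, the families $F\iota_{\mathbf a}$ and $Fp_{\mathbf a}$ exhibit $F\mathbf m$ as a coproduct and a product of copies of $F\mathbf1$. Here $\mathbf1=(1,\dots,1)$, and $\mathbf a$ ranges over tuples of indices.

### Restriction to Scalars

**Lemma 6.2.** *Suppose $F,G:\mathsf M^r\to\mathsf M$ are linear and $\sigma,\tau:F\to G$ are transformations. Every modification between their restrictions to the full sub-bicategory on $\mathbf1$ extends uniquely to a modification $\sigma\to\tau$.*

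*Proof.* Given 2-cells $f_{\mathbf m}:\sigma_{\mathbf m}\to\tau_{\mathbf m}$, call a 1-cell *good* if the modification axiom holds for it. Naturality constraints are invertible. Thus, if $B$ is good, then $AB$ is good exactly when the axiom for $A$ holds after precomposition with $FB$. The analogous statement holds for $BA$ and postcomposition with $GB$.

Since the $F\iota_{\mathbf a}$ form a coproduct, there is exactly one choice of $f_{\mathbf m}$ making all the $\iota_{\mathbf a}$ good. At $\mathbf1$, it is the given 2-cell.

Every endomorphism of $\mathbf1$ is good by hypothesis. This includes $p_{\mathbf b}\iota_{\mathbf a}$, so the coproduct property shows that $p_{\mathbf b}$ is good. It also includes $p_{\mathbf b}A\iota_{\mathbf a}$ for any $A$. The product and coproduct properties now show that $A$ is good. ∎

**Lemma 6.3.** *Suppose $\sigma:\mathrm{Id}_{\mathsf M}\to\mathrm{Id}_{\mathsf M}$ is a transformation with component $S$ at the object $1$. Its naturality constraints on scalars,*
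$$c_B:B\otimes S\longrightarrow S\otimes B,$$
*form an additive transformation in $B$.*

*Proof.* Let $D_m$ be the diagonal matrix with diagonal entries $S$. The isomorphisms $\sigma_m\iota_a\cong\iota_aS$ identify the columns of $\sigma_m$ with those of $D_m$. Transporting $\sigma$ along them, assume that $\sigma_m=D_m$ and that the constraints at the $\iota_a$ are the formal isomorphisms.

After zero summands are removed, the constraint at a matrix $A$ has entries
$$(\sigma_A)_{yx}:A_{yx}\otimes S\longrightarrow S\otimes A_{yx}.$$
By the definition of the matrix associator, the composition axiom for $\sigma$ reads
$$\delta\circ(\sigma_{BA})_{zx}=\Big(\bigoplus_y\big((\sigma_B)_{zy}\otimes1\big)\big(1\otimes(\sigma_A)_{yx}\big)\Big)\circ\delta.\tag{6.4}$$
Multiplicative associators are suppressed here.

Taking the middle object to be $0$ shows that $c_0$ respects the zero constraints. The unity axiom says that $c_{\mathbb 1}$ is the canonical isomorphism.

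Apply (6.4) to $R\iota_a$ for a row $R$. Only the $a$th summand survives, and naturality gives $(\sigma_R)_a=c_{R_a}$. This applies in particular to $R=p_b$. Applying (6.4) to $p_bK$ then gives $(\sigma_K)_b=c_{K_b}$ for every column $K$.

Finally, take $R=(B\ \ B')$ and let $K$ have two entries $\mathbb 1$. Equation (6.4) becomes
$$\delta\circ c_{B\oplus B'}=(c_B\oplus c_{B'})\circ\delta.\qquad∎$$

### Proof of the Classification Theorem

*Proof of Theorem 1.2.* We proceed in five steps.

**Step 1: The braiding on the coefficients.** By Lemma 6.1, the unit is $1$ and $\boxtimes$ is linear. Let $\xi$ be the induced braiding on $\mathsf M(1,1)=\mathsf C$.

Through the unitors, $A\boxtimes-$ and $-\boxtimes B$ are transformations of $\mathrm{Id}_{\mathsf M}$. By the construction of $\xi$, their constraints on scalars are $\xi_{A,-}$ and $\xi_{-,B}$, up to inversion and the direction of the crossing. Lemma 6.3 shows that $\xi$ is additive in both variables. It is therefore a bimonoidal braiding.

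Let $\boxtimes'$ be its Kronecker structure. We compare $\boxtimes$ and $\boxtimes'$ through their left multiplications.

**Step 2: Comparison on isomorphism classes.** Let $\mathsf N$ be the monoidal bicategory of pseudofunctors $\mathsf M\to\mathsf M$, and write $*$ for its product. Consider
$$L,L':\mathsf M\longrightarrow\mathsf N,\qquad Lm=m\boxtimes-,\quad L'm=m\boxtimes'-.$$
Denote their monoidal constraints by $\chi,\chi'$ and their unit constraints by $u:\mathrm{Id}\to L1$ and $u':\mathrm{Id}\to L'1$. In this step we compute in $h\mathsf N$.

Put $e_1=u'u^{-1}$. For $A\in\mathsf C$, the transformations $u^{-1}L(A)u$ and $u'^{-1}L'(A)u'$ have isomorphic restrictions to scalars, since the two structures induce the same braiding. By Lemma 6.2,
$$e_1L(A)=L'(A)e_1.\tag{6.5}$$

By linearity, the $L\iota_a$ and $Lp_a$ exhibit $Lm$ as a coproduct and a product of copies of $L1$. This holds pointwise, hence in $\mathsf N$, hence in $h\mathsf N$. The same is true of $L'm$. So there is a unique isomorphism $e_m:Lm\to L'm$ with
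$$e_mL(\iota_a)=L'(\iota_a)e_1.$$

Precomposing with the $L\iota_a$ and using (6.5) gives $L'(p_b)e_m=e_1L(p_b)$. For any matrix $A:m\to n$, it follows that
$$e_nL(A)=L'(A)e_m.$$
Indeed, after composing with $L'p_b$ and $L\iota_a$, this is (6.5) for the entry $A_{ba}$.

The families $\iota_a\boxtimes'\iota_b$ and $\iota_a\boxtimes\iota_b$, regarded as maps out of $1$, are both coproduct diagrams. Let $\kappa_{m,n}:m\boxtimes'n\to m\boxtimes n$ be the isomorphism matching them. Then
$$L'(\kappa_{m,n})\circ\chi'\circ(e_m*e_n)=e_{m\boxtimes n}\circ\chi.\tag{6.6}$$
To see this, precompose with the jointly epic family $(L\iota_a\circ u)*(L\iota_b\circ u)$. Both sides become $L'(\iota_a\boxtimes\iota_b)\circ u'$.

**Step 3: Lifting the comparison.** Evaluation at $1$ is locally faithful on linear pseudofunctors, by Lemma 6.2. Its composite with $L'$ is equivalent to $\mathrm{Id}_{\mathsf M}$ through the right unitor. Hence $L'$ is locally fully faithful.

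Choose adjoint equivalences representing the $e_m$ and $\kappa_{m,n}$, and invertible 2-cells witnessing the equations of Step 2. Transport the monoidal pseudofunctor $L$ along these choices. The result $L''$ agrees with $L'$ on objects and 1-cells. By (6.6) and $e_1u=u'$, its constraint 1-cells can be taken to be $L'(\kappa)\chi'$ and $u'$.

All the remaining data of a monoidal pseudofunctor are 2-cells. Since $L'$ is locally fully faithful, they lift uniquely, and their axioms can be checked after applying $L'$. We obtain a monoidal pseudofunctor
$$\Phi:(\mathsf M,\boxtimes)\longrightarrow(\mathsf M,\boxtimes')$$
with constraint $\kappa$ and $L'\Phi\simeq L$. Evaluating at $1$ gives $\Phi\simeq\mathrm{Id}_{\mathsf M}$. Thus $\boxtimes$ and $\boxtimes'$ are equivalent.

**Step 4: Uniqueness of $\xi$.** An equivalence between two Kronecker structures induces a braided equivalence $(\mathsf C,\xi)\to(\mathsf C,\xi')$. Since the underlying pseudofunctor is equivalent to the identity, this monoidal functor is isomorphic to conjugation by an invertible object.

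The braiding makes such a conjugation monoidally isomorphic to $\mathrm{Id}_{\mathsf C}$. Hence the identity functor is braided, and $\xi=\xi'$. This proves (1).

**Step 5: Braidings and syllepses.** If $\xi$ is symmetric, then (1) and Theorem I.8.15.4 give a symmetric structure extending $\boxtimes$.

Conversely, suppose $\boxtimes$ has a braiding. All its iterated products are linear. By Lemma 6.2, modifications between the transformations involved can be constructed and compared on scalars. We therefore restrict to the unit object and pass to a Gray monoid. This lets us assume that $(\mathsf C,\xi)$ is braided strict monoidal and $A\boxtimes B=A\otimes B$.

The braiding has an invertible object $R\in\mathsf C$ as its component. The left hexagonator is an isomorphism between $R\otimes R$ and $R$. Cancelling one factor gives $R\cong\mathbb 1$. Transporting along this isomorphism, assume that $R=\mathbb 1$ and that the left hexagonator is the identity.

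The remaining data are natural isomorphisms
$$r_{A,B}:A\otimes B\longrightarrow B\otimes A$$
and a right hexagonator $b\in\mathrm{Aut}(\mathbb 1)$.

The $(2,2)$-crossing axiom uses the right hexagonator twice on one side and once on the other. All its other cells are identities here. So $b^2=b$, and $b=1$.

The modification axioms for the two hexagonators, at $(A,\mathbb 1,\mathbb 1)$ and $(\mathbb 1,\mathbb 1,B)$, give
$$r_{A,\mathbb 1}^2=r_{A,\mathbb 1},\qquad r_{\mathbb 1,B}^2=r_{\mathbb 1,B}.$$
These isomorphisms are therefore identities.

Now apply the composition axiom for $r$ to the two factorizations
$$(A,B)=(A,\mathbb 1)(\mathbb 1,B)=(\mathbb 1,B)(A,\mathbb 1).$$
One gives $r_{A,B}=\xi_{A,B}$, and the other gives $r_{A,B}=\xi_{B,A}^{-1}$. Thus $\xi$ is symmetric, which proves (2). All the restricted data have been determined, so Lemma 6.2 also gives uniqueness of the braiding.

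A syllepsis restricts to an element $v\in\mathrm{Aut}(\mathbb 1)$. Its compatibility with either hexagonator reads $v^2=v$, so $v=1$. By Lemma 6.2 there is at most one syllepsis. The symmetric structure at the start of this step supplies one. This proves (3). ∎

**Example 6.7.** In $\Sigma$ and in finite dimensional complex vector spaces, every object is isomorphic to a finite sum of units. An additive braiding is therefore determined by its values on the unit. So the bicategories $\mathsf{Mat}^\Sigma$ of finite spans and $2\mathsf{Vect}_{\mathsf c}$ of coordinatized 2-vector spaces each have exactly one monoidal structure with nonzero unit, up to equivalence.

The braidings of the Fibonacci and Ising anyons in Chapter II.3 are not symmetries. Their matrix monoidal bicategories consequently admit no braiding. ◇

## 7. Open Questions

**Question 7.1.** Theorem 1.2 classifies monoidal bicategory structures, whose products are pseudofunctors. It does not cover the oplax products in Theorem 1.1, which need not descend to isomorphism classes of matrices. Which oplax iterated monoidal structures on $\mathbb M^{\mathsf C}$ come from Laplaza $E_n$-monoidal structures on $\mathsf C$? ◇

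**Question 7.2.** Which monoidal structures on $\mathsf{Mat}^{\mathsf C}$ have unit $0$? ◇
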